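\documentclass[11pt,twoside]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\def\ZZ{{\mathbb{Z}}}
\def\QQ{{\mathbb{Q}}}
\def\CC{{\mathbb{C}}}
\def\PP{{\mathbb{P}}}
\def\O{{\mathcal{O}}}
\def\ev{{\rm ev}}

\newtheorem{them}{Theorem}[section]
\newtheorem{pro}[them]{Proposition}
\newtheorem{lem}[them]{Lemma}
\theoremstyle{definition}
\newtheorem{nota}[them]{Notation}
\newtheorem{Ass}[them]{Assumptions}

\begin{document}

\title[Hamiltonian circle actions with two fixed components]{Hamiltonian circle actions with two fixed components one of which has the Betti numbers of a projective space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We classify, up to cohomology rings and Chern classes, the Hamiltonian circle actions on closed symplectic manifolds with $b_2=1$ which have exactly two fixed components, one of them a K\"ahler manifold with the Betti numbers of $\PP^n$.
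\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

H. Li and S. Tolman \cite{LT} considered Hamiltonian circle actions on closed symplectic manifolds $M$ with exactly two fixed components $X$ and $Y$. When $\dim X+\dim Y$ takes its least value $\dim M-2$, they showed that $M$ has the cohomology ring and the Chern classes of a projective space or an odd-dimensional quadric. They also suggested classifying actions with two fixed components in general. Li \cite{Li} treated the next value $\dim X+\dim Y=\dim M$, assuming that one or both components have the even cohomology of a projective space. Here we place no condition on the dimensions and none on $Y$. Write $Q^n$ for the smooth $n$-dimensional quadric and $K(G_2)$ for the $5$-dimensional adjoint variety of $G_2$. We prove the following:

\begin{them}\label{MT}
Let the circle act effectively and in a Hamiltonian way on a closed connected symplectic manifold $(M,\omega)$ with $b_2(M)=1$. Assume that the fixed set has exactly two components $X$ and $Y$, and that $X$ has the Betti numbers of $\PP^n$. Then
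\begin{enumerate}
\item[{\rm (I)}] $c_1c_{n-1}[X]\le n(n+1)^2/2$.
\item[{\rm (II)}] If equality holds, then the cohomology rings of $M$, $X$, $Y$ and the Chern classes of their tangent and normal bundles are those of one of the following varieties and its two fixed components, taken in some order:
\begin{enumerate}
\item[{\rm (a)}] $\PP^{n+m+1}$, with $\PP^n$ and $\PP^m$;
\item[{\rm (b)}] $Q^{2n+1}$ $(n\ge1)$ or $Q^{2n}$ $(n\ge2)$, with two copies of $\PP^n$;
\item[{\rm (c)}] the Grassmannian ${\rm Gr}(2,n+2)$ $(n\ge3)$, with $\PP^n$ and ${\rm Gr}(2,n+1)$;
\item[{\rm (d)}] a smooth hyperplane section of ${\rm Gr}(2,n+2)$ $(n\ge3$ odd$)$, with $\PP^n$ and the symplectic Grassmannian ${\rm IG}(2,n+1)$;
\item[{\rm (e)}] Pasquier's horospherical $7$-fold of type $G_2$ {\rm\cite{Pas}}, with $Q^5$ and $K(G_2)$;
\item[{\rm (f)}] the $8$-fold attached to the Ottaviani bundle (see Section~4), with two copies of $Q^5$;
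\item[{\rm (g)}] a smooth hyperplane section of the spinor $10$-fold, with $Q^5$ and $Q^6$;
\item[{\rm (h)}] the Lagrangian Grassmannian ${\rm LG}(3,6)$, with two copies of $Q^3$.
\end{enumerate}
In {\rm (a)--(g)} this holds with integer coefficients, and $M$, $X$, $Y$ are simply connected. In {\rm (h)} it holds with rational coefficients.
\end{enumerate}
\end{them}

By a theorem of Libgober and Wood \cite{LW}, the number $c_1c_{n-1}$ of a compact K\"ahler manifold depends only on its Hodge numbers. Thus equality holds in (I) as soon as $X$ is K\"ahler, and we obtain:

\begin{them}\label{K}
In the situation of Theorem~\ref{MT}, assume that $\omega|_X$ is a K\"ahler form for some complex structure on $X$. Then the conclusion of {\rm (II)} holds, and $X$ is biholomorphic to $\PP^n$, to $Q^3$, to $Q^5$ or to $K(G_2)$.
\end{them}

Neither $M$ nor $Y$ is assumed to be K\"ahler. We do not know whether strict inequality can occur in (I) for a non-K\"ahler $X$, and we have not determined the integral cohomology in case (h).

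When $M$ is projective and the action is algebraic and semifree, the problem amounts to classifying varieties with two projective bundle structures \cite{ORSW}. For this see \cite{Sat,MOS,W,Kan,ORS} and the recent solution of the equal rank case by Rampazzo and Zhang \cite{RZ}. Those classifications use deformations of rational curves and positivity of holomorphic bundles, which we do not have. We borrow three of their ingredients. The two bundle relations force Chern roots to differ by roots of unity; for two $\PP^1$-bundles this is how Mu\~noz, Occhetta and Sol\'a Conde \cite{MOS} and Watanabe \cite{W} get the dimensions $2,3,5$. The semifree case of Proposition~\ref{Lambda} is a computation in \cite[Lemma~2.4]{RZ}. The towers of fiber products in Section~4 are used in \cite[Section~2]{W}, following Hwang, and in \cite[Lemma~2.2]{RZ}.

The paper is arranged in the following way. Section~2 reduces Theorem~\ref{MT} to the case $\dim X+\dim Y\ge\dim M$ and gives two presentations of the cohomology of the reduced space. In Section~3 we compute $c_1c_{n-1}[X]$ from these presentations and determine the normal Chern classes of a semifree action. Section~4 passes from rational to integral cohomology. Section~5 deals with finite stabilizers, and Theorem~\ref{K} is deduced in Section~6.

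Cohomology has rational coefficients unless stated otherwise, and a class in $H^{2d}$ is said to have degree $d$.

\section{A part of Theorem~\ref{MT} and the cohomology of the reduced space}

Reversing the action if necessary, we let $X$ be the minimum of the moment map and $Y$ the maximum. Fix an invariant compatible almost complex structure.

\begin{nota}\label{nota}\
\begin{itemize}
\item $r$, $s$: the complex ranks of the normal bundles $N_X$, $N_Y$. Then $\dim Y=2m$ with $m=n+r-s$.
\item $w_1,\dots,w_r$ and $-w'_1,\dots,-w'_s$: the weights on $N_X$ and $N_Y$, where $w_j,w'_j>0$.
\item $\Sigma$: a regular level set. The gradient flow identifies it equivariantly with the sphere bundles of $N_X$ and of $N_Y$.
\item $Z:=\Sigma/S^1$, with projections $p:Z\to X$ and $q:Z\to Y$.
\item $A:=H^*_{S^1}(\Sigma)=H^*(Z)$ and $B:=H^*(Y)$.
\item $\xi\in A$: the equivariant first Chern class of the character of weight one.
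\item $V$, $V'$: the pullbacks of $N_X$, $N_Y$ to $\Sigma$, as equivariant bundles.
\item $x:=p^*[\omega|_X]$ and $y:=q^*[\omega|_Y]$.
\end{itemize}
\end{nota}

The manifold $M$ is the union of the two disc bundles along $\Sigma$. Hence, omitting pullbacks,
\begin{equation}\label{T}
TX\oplus V\cong TM|_\Sigma\cong TY\oplus V',
\end{equation}
and the Gysin sequences give
\begin{equation}\label{two}
A=H^*(X)[\xi]/(c_r(V))=B[\xi]/(c_s(V')).
\end{equation}
The two relations have nonzero constant leading coefficients. So $A$ is free of rank $r$ over $H^*(X)$ and free of rank $s$ over $B$, and the Poincar\'e series of $B$ is
\begin{equation}\label{P}
\frac{(1-T^{n+1})(1-T^r)}{(1-T)(1-T^s)}.
\end{equation}
By the Duistermaat--Heckman theorem \cite{DH}, the classes of the reduced symplectic forms fill the open segment from $x$ to $y$, and $y-x$ is a positive multiple of $\xi$. We rescale $\omega$ so that $y-x=\xi$.

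\begin{pro}\label{min}
If $n<s$, then Theorem~\ref{MT} holds. If $n\ge s$, then $r,s\ge2$.
\end{pro}

\begin{proof}
Modulo the ideal generated by the classes of positive degree on $Y$, we have $x=-\xi$ and $\xi^{s-1}\ne0$. Thus $x^{s-1}\ne0$ and $n\ge s-1$. If $n=s-1$, then $\dim X+\dim Y=\dim M-2$. In this case the integral cohomology rings and the tangent and normal Chern classes are those of the standard action on a projective space or on $Q^{2n+1}$ by \cite[Theorems~1 and 2]{LT}, and $M,X,Y$ are simply connected by \cite{LOS}. In particular equality holds in (I).

If $n\ge s$, then $m\ge r$, so neither $X$ nor $Y$ is a point. The moment map is a perfect Morse--Bott function. Hence $s=1$ would give $b_2(M)=b_2(X)+1\ge2$, and $r=1$ is excluded in the same way.
\end{proof}

Put $\kappa:=2c_1c_{n-1}[X]/(n+1)$. It remains to show that the following assumptions imply $\kappa=n(n+1)$ and the conclusion of (II).

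\begin{Ass}\label{A}
We have $r,s\ge2$, $n\ge s$ and $\kappa\ge n(n+1)$.
\end{Ass}

These are in force until the end of Section~5. By (\ref{P}), $b_2(Y)=1$. The class $\xi=y-x$ is not a multiple of $x$, so $H^2(Z)=H^2(X)\oplus H^2(Y)$. Since $\xi$ is rational, so are its components $-x$ and $y$. In particular $H^*(X)=\QQ[x]/(x^{n+1})$.

We may therefore write the Chern roots of $V$ as $w_j(y-t_jx)$ with $t_j\in\CC$. We write the formal Chern roots of $V'$ as $w'_j(x-x_j)$, so that $F(T):=\prod(T-x_j)$ lies in $B[T]$. Then (\ref{two}) becomes
\[
A=\QQ[x,y]/I=B[x]/(F(x)),\qquad I=(G,x^{n+1}),\qquad G=\prod_{j=1}^r(y-t_jx).
\]
Note that $y^r\ne0$ in $A$, because $m\ge r$.

\begin{lem}\label{R}
We have $r\ge s$, and $B$ is spanned by $y^i$ in each degree $i<s$. There is a form $R\in\QQ[x,y]$ of degree $s$, monic in $x$, such that $F(T)=R(T,y)-R(x,y)$. The ring $B$ is the image of $S:=\QQ[y,R]$, and $I=\bigoplus_{i<s}Jx^i$ with $J:=I\cap S$.
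\end{lem}

\begin{proof}
If $r<s$, the coefficient of $T^r$ in (\ref{P}) vanishes, although $y^r\ne0$. So $r\ge s$, and the coefficient of $T^i$ is $1$ for $i<s$. Thus all coefficients of $F$ but the last are multiples of powers of $y$. Together with $F(x)=0$ this gives $R$. The elements $1,x,\dots,x^{s-1}$ form a basis of $\QQ[x,y]$ over $S$ and of $A$ over $B$. Hence the surjection $\QQ[x,y]\to A$ is the direct sum of $s$ copies of $S\to B$.
\end{proof}

\section{Computation of the Chern number $c_1c_{n-1}$}

Define $k:=\sum t_j/w_j$, and define $k'$ by $k'y=\sum x_j/w'_j$. Let $c_i\in A$ be the Chern classes of the bundle (\ref{T}), and let $N=n+r-1$ be the top degree of $A$.

\begin{pro}[{cf. \cite[Lemma~2.4]{RZ}}]\label{Lambda}
We have $c_N\ne0$. For $a\in H^2(Z)$ define $\Lambda(a)\in\QQ$ by $a\,c_{N-1}=\Lambda(a)c_N$. Then
\[
x\,c_{n-1}(X)=\Lambda(x)c_n(X),\qquad
\Big(\sum_j\frac1{w_j}\Big)\Lambda(y)=k\Lambda(x)+\sum_{i<j}\frac1{w_iw_j}.
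\]
The same formulas hold with the roles of $X$ and $Y$ exchanged.
\end{pro}

\begin{proof}
Let $W=\prod w_j$. Let $p_*:A\to H^*(X)$ be $W^{-1}$ times the coefficient of $y^{r-1}$ in the basis $1,\dots,y^{r-1}$. We have $c_{r-1}(V)=W\sum_jw_j^{-1}G_j$, where $G_j=\prod_{i\ne j}(y-t_ix)$ and $yG_j=t_jxG_j$ in $A\otimes\CC$. Hence
\[
p_*c_{r-1}(V)=\sum_j\frac1{w_j},\qquad p_*(y\,c_{r-1}(V))=kx,\qquad p_*(y\,c_{r-2}(V))=\sum_{i<j}\frac1{w_iw_j}.
\]
Since $c_r(V)=0$, we also have
\[
c_N=c_n(X)c_{r-1}(V),\qquad c_{N-1}=c_{n-1}(X)c_{r-1}(V)+c_n(X)c_{r-2}(V).
\]
Now apply $p_*$ to $c_N$, $xc_{N-1}$ and $yc_{N-1}$, and use $c_n[X]=n+1\neq0$. The computation for $Y$ is the same, with the formal roots $x_j$.
\end{proof}

For the rest of this section the action is semifree, that is, $w_j=w'_j=1$. Then $p$ and $q$ are projective bundles, $c_1(V)=ry-kx$ and $c_1(V')=sx-k'y$. Evaluating these classes on lines in the fibers of $q$ and $p$ shows that $k,k'\in\ZZ$. By (\ref{T}),
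\begin{equation}\label{c1}
c_1(X)=(s+k)x,
\end{equation}
so $\kappa=2(s+k)\Lambda(x)$. Proposition~\ref{Lambda} reads $r\Lambda(y)-k\Lambda(x)=\binom r2$ and $s\Lambda(x)-k'\Lambda(y)=\binom s2$. Eliminating $\Lambda(y)$, we get
\begin{equation}\label{kap}
\kappa\,(rs-kk')=r(s+k)\big(s(s-1)+k'(r-1)\big).
\end{equation}
Moreover, the Chern character of (\ref{T}) gives, for every $d$,
\begin{equation}\label{ch}
\sum_j(y-t_jx)^d-\sum_j(x-x_j)^d\in\QQ x^d+B.
\end{equation}

\begin{lem}\label{GS}
The form $R$ is not of the shape $x^s+cy^s$. Furthermore $r\le n$, $G\in S$, and $x^{n+1}\equiv\Psi \pmod G$ for some $\Psi\in S$.
\end{lem}

\begin{proof}
Suppose $R=x^s+cy^s$. Then $k'=0$. Write $G=\sum_{i<s}H_ix^i$ with $H_i\in J$. The element $H_1\in I$ has degree $r-1$, so it is divisible by $x^{n+1}$. Its coefficient of $y^{r-1}$ is $-k$, whence $k=0$. Now (\ref{kap}) gives $\kappa=s(s-1)<n(n+1)$, a contradiction.

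By Lemma~\ref{R}, the elements of lowest degree in $I$ belong to $S$. If $r>n$, then $x^{n+1}\in S$. A homogeneous element of $S$ is a product of a constant, a power of $y$ and forms $R-cy^s$ with $c\in\CC$. So $R-cy^s=x^s$ for some $c$, which we have excluded. Thus $r\le n$ and $G\in S$. Finally, the elements of $J$ of degree at most $n$ are multiples of $G$, so $x^{n+1}\in J+(G)$.
\end{proof}

\begin{pro}\label{s2}
If $s=2$, then one of the following holds:
\begin{enumerate}
\item $r=2$, $k,k'>0$ and $(n,kk')=(2,1)$, $(3,2)$ or $(5,3)$;
\item $r=n\ge3$ and $(k,k')=(n-1,1)$;
\item $n\ge5$ is odd, $r=n-1$ and $(k,k')=(n-1,1)$.
\end{enumerate}
In each case $(n,r,k)$ determines $G$ and $F$.
\end{pro}

\begin{proof}
By Lemma~\ref{GS}, $k'\ne0$. Put $z=k'y-x$. Then $F(T)=(T-x)(T-z)$, and $S$ is the ring of symmetric polynomials in $x,z$. With $\zeta_j:=k't_j-1$ we have $y-t_jx=(z-\zeta_jx)/k'$. Antisymmetrizing the congruence of Lemma~\ref{GS}, we see that $(x-z)G$ divides $x^{n+1}-z^{n+1}$. So the $\zeta_j$ are distinct $(n+1)$-th roots of unity different from $1$. As $G$ is symmetric, they form a set closed under inversion. Put $u_a=\sum_j(-\zeta_j)^a$. Then $kk'=r-u_1$, so $u_1\in\ZZ$, and (\ref{kap}) becomes
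\begin{equation}\label{kap2}
\kappa\,(r+u_1)=r(2+k)\big(2+k'(r-1)\big).
\end{equation}

First let $r=2$. Then $kk'=2+\zeta_1+\zeta_1^{-1}$ is $1$, $2$ or $3$, and $\zeta_1$ has order $3$, $4$ or $6$, respectively. If $k,k'<0$, then (\ref{kap2}) gives $\kappa\le2/3$, which is impossible. If $k,k'>0$, it gives $\kappa=6$, $12$ or $30$. The order of $\zeta_1$ divides $n+1$ and $n(n+1)\le\kappa$, so we obtain (1).

Now let $r\ge3$. In degree $d\le r$ the ideal $I$ is contained in $\QQ G\subset S$. Hence, by (\ref{ch}), the polynomial $k'^{-d}\sum_j(z-\zeta_jx)^d-(x-z)^d$ is symmetric up to a multiple of $x^d$. Comparing the coefficients of $x^az^b$ and $x^bz^a$, we find
\begin{equation}\label{ua}
u_a-u_b=k'^{a+b}\big((-1)^b-(-1)^a\big)\qquad(a,b\ge1,\ a+b\le r).
\end{equation}
In particular $u_1-u_2=2k'^3$. If $r\le4$, then $|u_1-u_2|\le8$. If $r\ge5$, then $u_1=u_3$ and $u_3-u_2=2k'^5$. In both cases $k'=\pm1$.

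We claim that $u_1\ge0$ if $k'=1$, and $u_1\ge-2$ if $k'=-1$. For $r=3$ the $\zeta_j$ are $-1,\zeta,\zeta^{-1}$, so $u_1=1-\zeta-\zeta^{-1}>-1$ and the claim holds. Let $r\ge4$ and put $g(v)=\prod(1+\zeta_jv)=\sum g_iv^i$. The symmetry of $G$ means $g_{r-i}=(-1)^rg_i$. By (\ref{ua}) with $b=1$, the numbers $u_1,\dots,u_{r-1}$ depend only on the parity of the index. Since $-g'/g=\sum_{a\ge1} u_av^{a-1}$, we get $(1-v^2)g'+(u_1+u_2v)g\equiv0 \pmod{v^{r-1}}$. The coefficients of $v^2$ and $v^{r-2}$ give
\[
3g_3+u_1g_2+(u_2-1)g_1=0,\qquad (r-1)g_1+u_1g_2+(u_2-r+3)g_3=0.
\]
Their difference is $(r-u_2)(g_3-g_1)=0$. As $u_2<r$, we have $g_3=g_1$. Substituting $g_1=-u_1$ and $2g_2=u_1^2-u_2$, we obtain $u_1(u_1^2-3u_2-4)=0$, where $u_2=u_1-2k'$. Thus $u_1\in\{0,1,2\}$ if $k'=1$, and $u_1\in\{-2,0,5\}$ if $k'=-1$. This proves the claim.

Recall that $\kappa\ge n(n+1)\ge r(r+1)$. If $k'=-1$, then (\ref{kap2}) yields
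\[
r(r+1)(r-2)\le\kappa(r+u_1)=r(r-u_1-2)(r-3)\le r^2(r-3),
\]
which is false. So $k'=1$ and $\kappa(r+u_1)=r(r+1)(r+2-u_1)$. This forces $u_1\le1$. If $u_1=1$, then $\kappa=r(r+1)$ and $n=r$, and the $\zeta_j$ are all the $(n+1)$-th roots of unity except $1$. If $u_1=0$, then $\kappa=(r+1)(r+2)$. Since $n=r$ would give $u_1=1$, we have $n=r+1$. Exactly one root other than $1$ is then missing, and it is $-1$ because $\sum\zeta_j=0$. These are cases (2) and (3). In all cases we have found $k'$ and the $\zeta_j$, hence $G$ and $F$.
\end{proof}

\begin{pro}\label{s3}
If $s\ge3$, then $k=k'$. After adding a multiple of $y^s$ to $R$, the form $G$ is proportional to $y^{r-s}R$, and one of the following holds:
\begin{enumerate}
\item $r=s=n$, $k=1$ and $R=(x^{n+1}-(-y)^{n+1})/(x+y)$;
\item $n=5$, $s=3$, $r\in\{3,4\}$, $k=2$ and $R=(x-y)(x^2-xy+y^2)$.
\end{enumerate}
\end{pro}

\begin{proof}
By Lemma~\ref{GS}, $G$ is proportional to $y^a\prod_i(R-\lambda_iy^s)$ with $\lambda_i\in\CC$. The product is not empty, since $y^r\ne0$ in $A$. Put $R_i(T)=R(T,1)-\lambda_i$. Again by Lemma~\ref{GS}, $T^{n+1}$ is congruent to a constant $\gamma_i$ modulo $R_i$. Since $G(0,1)=1$, we have $R_i(0)\neq0$ and so $\gamma_i\ne0$. Thus the roots of $R_i$ are simple and have a common absolute value $\rho_i>0$.

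The $\lambda_i$ are distinct. Indeed, suppose that $R_i^2$ divides $G(T,1)$. The polynomial $\Psi(T,1)$ is a polynomial in $R_i$, so differentiating the congruence of Lemma~\ref{GS} gives $(n+1)T^n\equiv cR_i' \pmod{R_i}$ for a constant $c\neq0$. Then $TR_i'$ is congruent to a constant, so $TR_i'-sR_i$ is constant. Hence $R_i-T^s$ is constant, contrary to Lemma~\ref{GS}.

For $1\le b<s$, the $b$-th power sum $P_b$ of the roots of $R_i$ is independent of $i$, and $\sum x_j^b=P_by^b$. The ideal $I$ vanishes in degrees less than $s$. So the coefficient of $xy^b$ in (\ref{ch}) gives
\begin{equation}\label{Pb}
P_b=(-1)^{b-1}k\qquad(1\le b\le s-2).
\end{equation}
In particular $k'=P_1=k$. Let $e$ be the coefficient of $T$ in $R_i$, which is also independent of $i$. The inverses of the roots of $R_i$ have sum
\[
-e/R_i(0)=k/\rho_i^2 .
\]
If $k=0$, this equation and (\ref{Pb}) make $R_i-T^s$ constant. So $k\ne0$. Then $|e|=|k|\rho_i^{s-2}$ determines $\rho_i$, and the same equation determines $R_i(0)$. Hence there is only one $\lambda_i$. It is rational, and we may assume that it is zero. Now $G$ is proportional to $y^aR$ with $a=r-s$. The nonzero $t_j$ are the inverses of the roots of $R_1$, so $k=k/\rho_1^2$. Thus $\rho_1=1$ and $|k|<s$.

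If $a\ge2$, then $x^{n+1}\equiv\Psi\pmod{y^2}$. This requires $n+1=sl$ and $\Psi\equiv R^l\equiv x^{n+1}-lkx^ny\pmod{y^2}$, which contradicts $k\ne0$. So $a\le1$, and (\ref{kap}) gives
\[
\kappa=\frac{s(s-1)(s+k)}{s-k}\quad(a=0),\qquad
\kappa=\frac{s(s+1)(s+k)(s+k-1)}{s^2+s-k^2}\quad(a=1).
\]
We use $\kappa\ge n(n+1)\ge r(r+1)$. For $a=0$ it gives $k\ge1$. For $a=1$ we have $\kappa<s(s+1)$ if $k<0$, and $\kappa=s^2(s+1)^2/(s^2+s-1)<(s+1)(s+2)$ if $k=1$. So $k\ge2$ when $a=1$.

If $k=1$, then $a=0$, $\kappa=s(s+1)$ and $n=s$. The roots of $R_1$ are all but one of the roots of $T^{n+1}-\gamma_1$. Their sum is $1$, so the missing root is $-1$. This is (1).

Let $k\ge2$. Put $g(v)=\prod(1+\alpha v)=\sum g_iv^i$, where $\alpha$ runs over the roots of $R_1$. This real polynomial has its roots on the unit circle, so $g_s=\pm1$ and $g_{s-i}=g_sg_i$. By (\ref{Pb}), $g\equiv(1-v)^{-k}\pmod{v^{s-1}}$. If $s\ge5$, then $0<g_2<g_{s-2}$, a contradiction. If $s=4$, then $g_4=1$ and
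\[
v^{-2}g(v)=h^2+kh+\tbinom{k+1}2-2,\qquad h=v+v^{-1}.
\]
The discriminant in $h$ is $8-2k-k^2\le0$, so $g$ cannot have four distinct roots on the unit circle. Hence $s=3$ and $k=2$. The real cubic $R_1$ has a root $\pm1$, and the sum of the other two has absolute value less than $2$. So its roots are $1$ and $e^{\pm\pi i/3}$, and $6$ divides $n+1$. For both values of $a$ we have $\kappa=30$. Therefore $n=5$.
\end{proof}

\section{Proof of Theorem~\ref{MT} for semifree actions}

Propositions~\ref{s2} and \ref{s3} leave the values of $(n,r,s,k)$ in the table below. In each row $\kappa=n(n+1)$, and $G$ and $F$ are uniquely determined.

\begin{center}
\begin{tabular}{|c|c|c|c||c|c|}
\hline
$n$ & $r$ & $s$ & $k$ & $X_0$ & $Z_0$\\ \hline\hline
$\ge2$ & $n$ & $n$ & $1$ & $\PP^n$ & point--hyperplane flags\\ \hline
$\ge3$ & $n$ & $2$ & $n-1$ & $\PP^n$ & point--line flags\\ \hline
odd, $\ge3$ & $n-1$ & $2$ & $n-1$ & $\PP^n$ & point--isotropic line flags\\ \hline
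$3$ & $2$ & $2$ & $1$ & $Q^3$ & point--line flags\\ \hline
$5$ & $2$ & $2$ & $3$ & $Q^5$ & full flags of type $G_2$\\ \hline
$5$ & $2$ & $2$ & $1$ & $K(G_2)$ & full flags of type $G_2$\\ \hline
$5$ & $3$ & $3$ & $2$ & $Q^5$ & projectivized Ottaviani bundle\\ \hline
$5$ & $4$ & $3$ & $2$ & $Q^5$ & point--plane flags\\ \hline
\end{tabular}
\end{center}

Each $Z_0$ is a $\PP^{r-1}$-bundle over $X_0$ and a $\PP^{s-1}$-bundle over a second variety $Y_0$. For the Ottaviani bundle this is shown in \cite{Kan}; there $Y_0=Q^5$, and both projections are $G_2$-equivariant. The ample generators $x_0$ of $X_0$ and $y_0$ of $Y_0$ have degree one on the lines in the fibers of the opposite projection. Contracting the two sections of $\PP(\O(x_0)\oplus\O(y_0))\to Z_0$ onto $X_0$ and $Y_0$ gives a smooth projective variety $M_0$, called the drum over $Z_0$ \cite[Section~4]{ORSW}. It has a semifree circle action with fixed set $X_0\sqcup Y_0$ and reduced space $Z_0$. These drums are $Q^{2n}$ and the varieties (c)--(g) of Theorem~\ref{MT} (cf. \cite{Pas}).

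By \cite{LW}, each $M_0$ satisfies Assumptions~\ref{A}. By (\ref{c1}), its invariants are those of its row. Choose the row of $M$. Since $G$ and $F$ are the same for $M$ and $M_0$, there is a ring isomorphism
\[
\Phi:H^*(Z)\to H^*(Z_0),\qquad x\mapsto x_0,\quad y\mapsto y_0,
\]
which identifies $H^*(X)$, $H^*(Y)$, $\xi$, $c(N_X)$ and $c(N_Y)$ with their counterparts.

Fix $z\in Z$. Let $T_0=\{z\}$, and let $\ev_0:T_0\to Z$ be the inclusion. Define $T_{i+1}=T_i\times_XZ$ for $i$ even and $T_{i+1}=T_i\times_YZ$ for $i$ odd, and let $\ev_{i+1}$ be the second projection. Then $T_{i+1}\to T_i$ is the projectivization of a pullback of $N_X$ or $N_Y$. Define $\ev_i^0:T_i^0\to Z_0$ in the same way.

\begin{lem}\label{theta}
For some $l$ there is a class $\theta_0\in H^*(T_l^0;\ZZ)$ with $(\ev_l^0)_*\theta_0=1$.
\end{lem}

\begin{proof}
In every row a simple algebraic group $\Gamma$ acts compatibly on $Z_0$, $X_0$ and $Y_0$, and $X_0=\Gamma/P$ for a maximal parabolic subgroup $P$. Let $K=\CC(Z_0)$. The group $\Gamma(K)$ acts transitively on $X_0(K)$, and the stabilizer $P(K)$ is a maximal subgroup \cite[\S21]{Bor}. So this action is primitive.

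Call a sequence in $Z_0(K)$ a chain if any two consecutive terms have the same image in $X_0$ or in $Y_0$. Every point of $X_0(K)$ lifts to $Z_0(K)$. Being the images of the two ends of a chain is therefore an equivalence relation on $X_0(K)$. It is invariant under $\Gamma(K)$ and is not the equality relation, so it has a single class. Hence the base point of $Z_0$ is joined by a chain to the generic point. This means that $\ev_l^0$ has a rational section for some $l$. We take for $\theta_0$ the class of the closure of its image.
\end{proof}

\begin{them}\label{conc}
Theorem~\ref{MT} holds for semifree actions.
\end{them}

\begin{proof}
A class of positive degree in $H^*(X_0)\cap H^*(Y_0)$ pulls back to zero on every $T_i^0$, by induction on $i$. By Lemma~\ref{theta} and the projection formula it is zero. Now (\ref{T}) gives
\[
\Phi\,{\rm ch}(TX)-{\rm ch}(TX_0)=\Phi\,{\rm ch}(TY)-{\rm ch}(TY_0),
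\]
so both sides vanish. Thus $\Phi$ preserves $c(X)$, $c(Y)$ and $c_N$. The class $c_N$ has integral $r(n+1)$ on both $Z$ and $Z_0$. Consequently $\Phi$ preserves integration.

We have $H^*(T_{i+1})=H^*(T_i)\otimes_{H^*(X)}H^*(Z)$ for $i$ even, and similarly with $Y$ for $i$ odd. So $\Phi$ induces ring isomorphisms $\Phi_i:H^*(T_i)\to H^*(T_i^0)$ compatible with the evaluation maps and with integration. By the projective bundle formula, $H^*(T_i;\ZZ)$ is torsion free and is generated by the pullbacks of $\xi$ under $\ev_1,\dots,\ev_i$. Hence $\Phi_i$ identifies the integral cohomology rings. The class $\theta=\Phi_l^{-1}\theta_0$ is therefore integral, and $(\ev_l)_*\theta=1$.

It follows that $\alpha\mapsto(\ev_l)_*(\theta\alpha)$ is a left inverse of $\ev_l^*$ over $\ZZ$. So $H^*(Z;\ZZ)$ is torsion free, and it consists of the rational classes whose pullback to $T_l$ is integral. The same is true for $Z_0$. Thus $\Phi$ is an isomorphism over $\ZZ$. So are its restrictions to $X$ and $Y$, because $H^*(X;\ZZ)$ and $H^*(Y;\ZZ)$ are direct summands of $H^*(Z;\ZZ)$.

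The manifold $T_l$ is simply connected, so $\ev_l$ lifts to the universal cover of $Z$. It sends $\theta\cap[T_l]$ to $[Z]$, so this cover has degree one. Hence $Z$, $X$ and $Y$ are simply connected, and so is $M$ by van Kampen's theorem.

Finally let $u$ be the equivariant generator, which maps to $\xi$. The Mayer--Vietoris sequence of the two disc bundles reduces to
\begin{equation}\label{MV}
0\to H^*_{S^1}(M;\ZZ)\to H^*(X;\ZZ)[u]\oplus H^*(Y;\ZZ)[u]\to H^*_{S^1}(\Sigma;\ZZ)\to0.
\end{equation}
So $M$ and $M_0$ have the same equivariant cohomology ring and equivariant Chern classes. Since $u$ is not a zero divisor in this ring, the Gysin sequence gives $H^*(M;\ZZ)=H^*_{S^1}(M;\ZZ)/(u)$. This completes the proof.
\end{proof}

\section{Proof of Theorem~\ref{MT} for the remaining actions}

\begin{pro}\label{ns}
Under Assumptions~\ref{A}, if the action is not semifree, then $n=r=s=3$ and $\kappa=12$. After renumbering, $(w_j)=(w'_j)=(2,1,1)$, $(t_j)=(1,i,-i)$ and $x_j=y/t_j$.
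\end{pro}

\begin{proof}
We use induction on $\dim M$. For $e\ge2$, let $r_e$ and $s_e$ be the numbers of $w_j$ and of $w'_j$ divisible by $e$. If one of them is positive, the fixed set of $\ZZ/e$ has a component $M_e$ on which the circle acts nontrivially. This is a closed symplectic manifold with at least two fixed components, so it contains both $X$ and $Y$. Thus $r_e,s_e\ge1$ and $r_e-s_e=r-s$. The action on $M$ is effective, so $s_e<s\le n$. The formulas (\ref{T})--(\ref{P}) apply to $M_e$ as well.

Suppose $r>s$. By (\ref{P}) for $M_e$, the ring $B$ has dimension $2$ in degree $s_e<s$. This contradicts Lemma~\ref{R}. Hence $r=s\le n$ and $B=\QQ[y]/(y^{n+1})$. Since $y^{n+1}\in I$ and $y^r\notin I$, the form $G$ divides $y^{n+1}-\gamma x^{n+1}$ for some $\gamma\ne0$. So the $t_j$ are distinct and have a common absolute value $\rho>0$.

We can now write $x_j=t'_jy$ with $t'_j\in\CC$. For each $e\ge1$ dividing a weight, the forms
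\[
\prod_{e|w_j}(y-t_jx)\qquad\text{and}\qquad\prod_{e|w'_j}(x-t'_jy)
\]
both span the relations of lowest degree between $x$ and $y$ on the reduced space of $M_e$, where $M_1=M$. So they are proportional. After renumbering, $t'_j=t_j^{-1}$ and $w'_j=w_j$. Then (\ref{T}) gives
\begin{equation}\label{c1w}
c_1(X)=\sum_jw_j(1+t_j)\,x,\qquad c_1(Y)=\sum_jw_j(1+t_j^{-1})\,y,
\end{equation}
\begin{equation}\label{chw}
\sum_jw_j^{a+b}(-t_j)^a=\sum_jw_j^{a+b}(-t_j)^{-b}\qquad(a,b\ge1,\ a+b<r).
\end{equation}

Suppose that $r_e\ge2$ for some $e\ge2$. Subtracting (\ref{c1w}) for $M_e$ from (\ref{c1w}) for $M$, we get $\sum_{e\nmid w_j}w_j(1+t_j^{\pm1})=0$ for both signs. Hence $\rho=1$, and there is exactly one index $j$ with $e\nmid w_j$, for which $t_j=-1$. The action on $M_e$, made effective, satisfies Assumptions~\ref{A} and has $r_e=s_e<n$. By induction it is semifree. In the rows of the table with $r=s=2<n$ we have $\rho^2=k/k'\ne1$. So $M_e$ belongs to the Ottaviani row. Thus $r=4$, and the other three $t_j$ are $1,e^{\pm\pi i/3}$, with a common weight $w$. But then (\ref{chw}) with $(a,b)=(1,2)$ reads $2w^3=0$, a contradiction.

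Hence $r_e\le1$ for all $e\ge2$. If $e=w_j>1$, the reduced space of $M_e$ is identified with both $X$ and $Y$. Under this identification $y=t_jx$, and $c(X)=c(Y)$ by (\ref{T}). The segment from $x$ to $y$ consists of symplectic classes, so $t_j=\rho$. As the $t_j$ are distinct, only one weight exceeds $1$, say $w_1$. The group $\ZZ/w_1$ acts on the normal bundle of the connected manifold $M_{w_1}$ with weight $1$ along $X$ and weight $-1$ along $Y$. Therefore $w_1=2$.

Put $\tau=\sum_{j\ge2}t_j/\rho$. This is a real number less than $r-1$. By (\ref{c1w}), the equality $c_1(X)=c_1(Y)$ becomes $(1-\rho)(r-1-\tau)=0$. So $\rho=t_1=1$, and the $t_j$ are $(n+1)$-th roots of unity. Let $u_a=\sum_{j\ge2}(-t_j)^a=u_{-a}$. If $r\ge4$, then (\ref{chw}) gives $u_1-u_2=16$, so $r\ge9$. Then it also gives $u_1=u_3$ and $u_3-u_2=64$, which is absurd. Thus $r\le3$.

The identification of $X$ with $Y$ and Proposition~\ref{Lambda} show that $\Lambda(x)=\Lambda(y)$ and $(r-1-\tau)\Lambda(x)=(r-1)^2/2$. With (\ref{c1w}) we obtain
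\[
\kappa=\frac{(r+3+\tau)(r-1)^2}{r-1-\tau}.
\]
If $r=2$, then $\tau=-1$ and $\kappa=2<n(n+1)$. So $r=3$, and $t_2,t_3$ are conjugate nonreal roots of unity with rational sum $\tau\in\{-1,0,1\}$. The corresponding values of $\kappa$ are $20/3$, $12$ and $28$. The first is excluded by $n\ge3$. In the last case $6$ divides $n+1$, so $n(n+1)\ge30>\kappa$. Hence $\tau=0$ and $n=3$.
\end{proof}

Let the circle act on the symplectic space $\CC\oplus\CC^4\oplus\CC$ with weights $1,0,-1$. The induced action on ${\rm LG}(3,6)$ fixes two copies of ${\rm LG}(2,4)=Q^3$, with normal weights $\pm(2,1,1)$. So Proposition~\ref{ns} applies to ${\rm LG}(3,6)$ as well as to $M$. The two actions therefore have the same ring $A$, the same subrings $\QQ[x]$ and $\QQ[y]$, and the same normal Chern classes. The form $G=(y-x)(y^2+x^2)$ divides no nonzero binomial $\alpha x^d-\beta y^d$ with $d\le3$, so the two subrings have only the constants in common. As in the proof of Theorem~\ref{conc}, (\ref{T}) now determines $c(X)$ and $c(Y)$, and the sequence (\ref{MV}) with rational coefficients determines $H^*(M)$ and $c(M)$. This is case (h), and Theorem~\ref{MT} is proved.

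\section{Proof of Theorem~\ref{K}}

A compact K\"ahler manifold $X$ with the Betti numbers of $\PP^n$ has the Hodge numbers of $\PP^n$. So $c_1c_{n-1}[X]=n(n+1)^2/2$ by \cite{LW}, and Theorem~\ref{MT}~(II) applies.

Suppose first that $n<s$. Then $X$ is simply connected and has the integral cohomology ring and the Chern classes of $\PP^n$. If $K_X$ were ample, $X$ would be a ball quotient by \cite{Yau}, which is impossible. So $X$ is a point or a Fano manifold of index $n+1$, and $X\cong\PP^n$ by \cite{KO}.

Suppose that $n\ge s$ and that the action is semifree. By (\ref{c1}) and Section~4, $X$ is a Fano manifold with the same index and degree as $X_0$. If $X_0$ is $\PP^n$ or a quadric, then $X\cong X_0$ by \cite{KO}. Otherwise $X$ is a Fano $5$-fold with $b_2=1$, of index $3$ and degree $18$, so $X\cong K(G_2)$ by \cite{Muk,Me}.

In the remaining case (h), (\ref{c1w}) gives $c_1(X)=6x$. So $X$ is a Fano $3$-fold with $b_2=1$ and $c_1^3=54$, and $X\cong Q^3$ by \cite{Isk}. \qed

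\end{document}
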